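\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\S{{\mathcal S}}
\newcommand\A{{\mathcal A}}
\newcommand\As{{\mathcal A}^s}
\newcommand\bbz{\mathbb{Z}}
\newcommand\x{{\mathbf x}}
\DeclareMathOperator\D{Des}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\fmaj{fmaj}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\col{col}
\DeclareMathOperator\sgn{sign}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\sg{sg}
\DeclareMathOperator\hgt{ht}

\begin{document}

\title{Arc permutations in Coxeter groups and complex reflection groups}
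\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elizalde and Roichman characterized arc permutations of types $A$ and $B$ by forbidden patterns, and found product formulas for their signed flag-major index enumerators. We extend arc permutations to every Coxeter group of finite rank, finite or infinite, and prove that they are always characterized by forbidden triples of roots. In finite groups it suffices to forbid $8$ patterns of type $A_3$, $24$ of type $B_3$ and $80$ of type $H_3$, and the product formulas extend to all types. We also extend both type $B$ families to the groups $G(r,p,n)$, and explain their equidistribution by an explicit bijection.
\end{abstract}

\tableofcontents

\section{Introduction}

A permutation in $\S_n$ is an \emph{arc permutation} if each of its prefixes is an interval of $\bbz_n$. These permutations arose in work of Adin and Roichman on triangulations~\cite{TFT2}, and were shown in~\cite{ER1} to be those avoiding eight patterns of length four. In~\cite{ER}, Elizalde and Roichman introduced two analogues in the hyperoctahedral group $B_n$, the \emph{$B$-arc} and the \emph{signed arc} permutations. They characterized each family by $24$ patterns and computed its flag-major index enumerator twisted by any one-dimensional character. The two families turned out to have the same unsigned enumerator and, for even $n$, the same signed one.

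Three questions close~\cite{ER}: to prove this equidistribution bijectively, to extend arc permutations to the complex reflection groups $G(r,p,n)$, and to find a unified extension to all Coxeter groups, including the affine and exceptional ones. The later work known to us stays in type $B$. Adin, Athanasiadis, Elizalde and Roichman showed that signed arc permutations form a fine set~\cite[Theorem~8.3]{AAER}, and asked for an analogue in wreath products~\cite[Problem~9.2]{AAER}. Other quasisymmetric properties appear in~\cite{MV,DS}.

\medskip

This paper answers these four questions. Given a Coxeter element $c$ of a Coxeter group $W$, we call $w\in W$ an \emph{arc element} if $w^{-1}cw$ is again a product of the simple reflections in some order. In $\S_n$ and $B_n$ this gives the arc and $B$-arc permutations. Our main result, Theorem~\ref{thm:main}, characterizes arc elements by forbidden triples of roots in every Coxeter group of finite rank. For finite groups it becomes a list of forbidden patterns of rank three (Theorem~\ref{thm:rank3}), of which the numbers $8$ and $24$ above are two instances. The signed enumerators of types $A$ and $B$ are cases of one product formula (Theorem~\ref{thm:product}), and for infinite groups we determine the length enumerator (Theorem~\ref{thm:length}).

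In Sections~\ref{sec:colored} and~\ref{sec:signed} we extend both type $B$ families to $G(r,p,n)$. Theorem~\ref{thm:bijection} gives a bijection between them which preserves the flag-major index and, when $r$ and $n$ are even, the sign. Theorem~\ref{thm:fine} extends the fine set property to wreath products.

\medskip

The condition defining arc elements has appeared in another context. For root systems of types $ADE$, Kirillov and Thind~\cite{KT} studied the simple systems \emph{compatible} with a Coxeter element and parametrized them by height functions. Related cut paths are used by Labb\'e and Lange~\cite{LL} to count $c$-singletons in finite Coxeter groups. Our parametrizations in Subsections~\ref{sec:canonical} and~\ref{sec:length} follow this idea. The link with arc permutations and the characterizations by forbidden patterns appear to be new. Our main tool is the skew-symmetric form of Speyer~\cite{Sp} and Reading--Speyer~\cite{RS}. Results of~\cite{ER} are numbered as in its arXiv version.

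\section{Coxeter groups: preliminaries and notation}\label{sec:prelim}

Let $(W,S)$ be a Coxeter system of finite rank $d$, with Coxeter graph $\Gamma$ and length function $\ell$; see~\cite{Hu} for background. We assume that $W$ is irreducible, since arc elements of a direct product are products of arc elements. Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric form $B(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$. The roots form the set $\Phi=\Phi^+\sqcup\Phi^-$, and the reflection in a root $\beta$ is $t_\beta(x)=x-B(x,\beta)\beta$.

A \emph{Coxeter element} is a product of all the elements of $S$, each used once. We do not use this name for its other conjugates. Orienting an edge as $s\to t$ when $s$ precedes $t$ identifies Coxeter elements with acyclic orientations of $\Gamma$. If $s$ is a source or a sink of $c$, then $scs$ is the Coxeter element obtained by reversing the edges at $s$. A word $x_1\cdots x_m$ in $S$ is a \emph{flip sequence} for $c$ if each $x_i$ is a source or a sink of $x_{i-1}\cdots x_1\,c\,x_1\cdots x_{i-1}$.

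Fix $c=s_1\cdots s_d$. Write $\alpha_i=\alpha_{s_i}$, let $\kappa_i(y)$ be the coefficient of $\alpha_i$ in $y\in V$, and put $a_{ij}=-B(\alpha_i,\alpha_j)\ge0$ for $i\ne j$. Let $\omega_c$ be the skew-symmetric form with
$$\omega_c(\alpha_i,\alpha_j)=a_{ij}\qquad(i<j).$$
The next lemma is essentially known (compare~\cite{RS,Go}). We include a short proof using Wall's form~\cite{Wall}.

\begin{lemma}\label{lem:omega}
If $c=t_{\beta_1}\cdots t_{\beta_d}$ for roots $\beta_1,\dots,\beta_d$ forming a basis of $V$, then $\omega_c(\beta_i,\beta_j)=-B(\beta_i,\beta_j)$ for $i<j$. Consequently, if $c'=w^{-1}cw$ is a Coxeter element, then $\omega_c(wx,wy)=\omega_{c'}(x,y)$ for all $x,y\in V$.
\end{lemma}

\begin{proof}
Extend $B$ to $\widetilde V=V\oplus V^*$ by $B(x+f,y+g)=B(x,y)+f(y)+g(x)$. The formula for $t_\beta$ defines an action of $W$ on $\widetilde V$ by isometries, because $\alpha_s,\alpha_t$ span a positive definite plane whenever $2\le m_{st}<\infty$. Choose $z_i\in V^*$ such that $B(z_i,\beta_j)$ equals $B(\beta_i,\beta_j)$ for $j<i$, equals $1$ for $j=i$, and equals $0$ for $j>i$. Then $cz_i=z_i-\beta_i$, so $(1-c)\widetilde V=V$.

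Vectors fixed by $c$ are orthogonal to $(1-c)\widetilde V$. Hence $E((1-c)z,y):=B(z,y)$ defines a bilinear form on $V$ depending only on $c$. For $i<j$ we have $E(\beta_i,\beta_j)-E(\beta_j,\beta_i)=-B(\beta_i,\beta_j)$. The case $\beta_i=\alpha_i$ shows that $\omega_c(x,y)=E(x,y)-E(y,x)$, and the first claim follows. For the second, apply the first to the basis $(w\alpha_s)_{s\in S}$, ordered as in $c'$.
\end{proof}

As in the representation theory of quivers, consider the two bases of positive roots
$$P_i=s_1\cdots s_{i-1}\alpha_i,\qquad I_i=s_d\cdots s_{i+1}\alpha_i\qquad(1\le i\le d).$$
The $P_i$ are the positive roots made negative by $c^{-1}$, the $I_i$ are those made negative by $c$, and $cI_i=-P_i$. Applying Lemma~\ref{lem:omega} with $w=s_1\cdots s_{i-1}$ gives $\omega_c(P_i,y)=\sum_{l\ne i}a_{il}\,\kappa_l(s_{i-1}\cdots s_1y)$. Since $s_l$ changes only the $l$th coordinate, this can be written as
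\begin{equation}\label{eq:P}
\omega_c(P_i,y)=\kappa_i(y)+\kappa_i(c^{-1}y)=\sum_{l<i}a_{il}\,\kappa_l(c^{-1}y)+\sum_{l>i}a_{il}\,\kappa_l(y).
\end{equation}
Replacing $c$ by $c^{-1}$ negates $\omega_c$ and interchanges the two bases, so
\begin{equation}\label{eq:I}
\omega_c(y,I_i)=\kappa_i(y)+\kappa_i(cy).
\end{equation}

For finite $W$, write $u\le c$ if $u$ is the product of a subword of a factorization of $c$ into $d$ reflections. By conjugating the other factors, one may take the subword to be a prefix. We will use the following three results.
\begin{itemize}
\item[(S)] \cite[Theorem~1]{Sp} If $W$ is infinite, every power of the word $s_1\cdots s_d$ is reduced. Hence the roots $c^kP_i$ with $k\ge0$ are positive and distinct, and so are the roots $c^{-k}I_i$ with $k\ge0$.
\item[(B)] \cite[Lemma~1.4.3]{Be} If $W$ is finite and $u\le c$, then $u$ is conjugate to a product of $\dim(1-u)V$ distinct elements of $S$.
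\item[(D)] \cite[Theorem~4.4]{Dy} If the reflections in a set of positive roots generate $W$, and any two of these roots satisfy $B(\beta,\beta')=-2\cos(\pi/m)$ for some integer $m\ge2$, then they are the simple roots.
\end{itemize}

\section{Arc elements in Coxeter groups}\label{sec:arc}

\subsection{Definition and basic properties}

\begin{definition}\label{def:arc}
An element $w\in W$ is a \emph{$c$-arc element} if $w^{-1}cw$ is a Coxeter element. The set of $c$-arc elements is denoted by $\A(W,c)$.
\end{definition}

This set is invariant under left multiplication by $c$, and it contains the product of every flip sequence.

\begin{example}\label{ex:AB}
Let $\sigma_i=(i,i+1)$ for $i\geq1$ and $\sigma_0=[-1,2,\dots,n]$. Then $\A(\S_n,\sigma_{n-1}\cdots\sigma_1)$ is the set of arc permutations, and $\A(B_n,\sigma_{n-1}\cdots\sigma_0)$ is the set of $B$-arc permutations. This is verified after Theorem~\ref{thm:product}.
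\end{example}

\subsection{Characterization by pattern avoidance}

A \emph{$c$-triangle} is a set of three roots that can be labeled so that
$$\omega_c(\beta_1,\beta_2)>0,\qquad\omega_c(\beta_2,\beta_3)>0,\qquad\omega_c(\beta_3,\beta_1)>0.$$
For a permutation $w$, the set $w\Phi^+$ records the order in which each pair of values appears. A subset of $w\Phi^+$ therefore plays the role of a pattern in $w$.

\begin{theorem}\label{thm:main}
An element $w\in W$ is a $c$-arc element if and only if every $c$-triangle contained in $w\Phi^+$ consists of positive roots. If $W$ is finite, this holds if and only if $w\Phi^+$ contains no $c$-triangle.
\end{theorem}

For instance, take $c=s_1s_2s_3$ in $\S_4$ and $w=s_2=1324$. Then $w\Phi^+$ contains the triangle $\{\alpha_1+\alpha_2,\ \alpha_2+\alpha_3,\ -\alpha_2\}$. The proof of the theorem consists of three lemmas.

\begin{lemma}\label{lem:forward}
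Let $w\in\A(W,c)$. If $W$ is finite, then $w\Phi^+$ contains no $c$-triangle. If $W$ is infinite, then every $c$-triangle in $w\Phi^+$ consists of positive roots.
\end{lemma}

\begin{proof}
First let $T\subseteq\Phi^+$ be a $c$-triangle, and let $s$ be a source or a sink of $c$. The functional $\omega_c(\alpha_s,\cdot)$ does not take both signs on $\Phi^+$, so $\alpha_s\notin T$. Thus $sT\subseteq\Phi^+$, and $sT$ is an $scs$-triangle by Lemma~\ref{lem:omega}. Repeating this along $s_1\cdots s_d$ and along its reverse shows that $c^kT\subseteq\Phi^+$ for all $k\in\bbz$.

Now let $T\subseteq w\Phi^+$ be a $c$-triangle. The previous paragraph applies to the $w^{-1}cw$-triangle $w^{-1}T$. Hence the $\langle c\rangle$-orbit $O$ of any $\beta\in T$ lies in $w\Phi^+$. If $O$ is finite, its sum $v$ is fixed by $c$. Since the $\alpha_i$ are linearly independent, $v$ is fixed by every $s_i$. Therefore
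\begin{equation}\label{eq:v}
v=w^{-1}v\ \text{ is a nonempty sum of positive roots.}
\end{equation}
This is impossible for finite $W$, which fixes no nonzero vector.

Let $W$ be infinite, and suppose that $\beta$ is negative. If $O$ also contains a positive root, then $\gamma$ and $c\gamma$ have opposite signs for some $\gamma\in O$, so $O$ contains some $-P_i$ or some $-I_i$. By (S), $O$ then contains infinitely many negative roots, whereas $w\Phi^+$ contains only $\ell(w)$. Hence $O$ consists of negative roots. It is therefore finite, and this contradicts~\eqref{eq:v}.
\end{proof}

\begin{lemma}\label{lem:infinite}
Let $W$ be infinite. If every $c$-triangle in $w\Phi^+$ consists of positive roots, then $w$ has a reduced word that is a flip sequence for $c$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$, for all $c$ at once. Let $w\ne1$ and $N=\Phi^+\cap w\Phi^-$. Then $N$ is finite and nonempty, and $w\Phi^+=(\Phi^+\setminus N)\cup(-N)$. We claim that $\alpha_s\in N$ for some source or sink $s$ of $c$.

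Suppose first that $N$ contains no $P_j$ and no $I_j$. Take $\beta\in N$ and $i$ with $\kappa_i(\beta)>0$. The roots $c\beta$ and $c^{-1}\beta$ are positive, and so is $c^{-1}I_i$ by (S). By~\eqref{eq:P} and~\eqref{eq:I},
$$\omega_c(P_i,I_i)>0,\qquad\omega_c(\beta,I_i)>0,\qquad\omega_c(P_i,\beta)>0.$$
So $\{P_i,I_i,-\beta\}$ is a triangle in $w\Phi^+$ with a negative root, a contradiction.

Since $c$ and $c^{-1}$ have the same triangles, we may now assume that $P_j\in N$ for some $j$, which we take minimal. If $s_j$ is a source, then $P_j=\alpha_j$ and the claim holds. Otherwise $a_{ij}>0$ for some $i<j$, and $P_i\notin N$. The root $c^{-1}P_j=-I_j$ involves no $\alpha_l$ with $l<j$, so~\eqref{eq:P} gives $\omega_c(P_i,P_j)\ge a_{ij}>0$.

By (S), for large $k$ the basis $c^{-k}I_1,\dots,c^{-k}I_d$ lies in $\Phi^+\setminus N$. Some member $\gamma$ of this basis has $\kappa_j(\gamma)>0$, and $c^{-1}\gamma$ is positive. By~\eqref{eq:P},
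$$\omega_c(P_j,\gamma)\ge\kappa_j(\gamma)>0,\qquad\omega_c(P_i,\gamma)\ge a_{ij}\,\kappa_j(\gamma)>0.$$
So $\{P_i,\gamma,-P_j\}$ is a triangle in $w\Phi^+$ with a negative root. This contradiction proves the claim.

For the $s$ given by the claim, $\ell(sw)<\ell(w)$. If $T\subseteq sw\Phi^+$ is an $scs$-triangle, then $sT$ is a $c$-triangle in $w\Phi^+$. Thus $sT\subseteq\Phi^+\setminus N\subseteq\Phi^+\setminus\{\alpha_s\}$, and so $T\subseteq\Phi^+$. By induction, $sw$ has a reduced flip sequence for $scs$. Prepending $s$ gives one for $w$ and $c$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $W$ be finite and $w\notin\A(W,c)$. Then $w\Phi^+$ contains a $c$-triangle $\{\beta,\gamma,\beta'\}$ of pairwise nonorthogonal roots with $t_\beta t_\gamma t_{\beta'}\le c$.
\end{lemma}

\begin{proof}
Let $\Psi=w\Phi^+$, and let $\hgt$ be the linear functional equal to $1$ on each $w\alpha_s$. Consider the sequences $(\beta_1,\dots,\beta_d)$ in $\Psi$ whose reflections $t_i=t_{\beta_i}$ generate $W$ and satisfy $c=t_1\cdots t_d$. Such sequences exist, and each is a basis of $V$. Call one \emph{minimal} if it minimizes $\sum_i\hgt(\beta_i)$.

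By (B), for $i<j$ the product $t_it_j$ is a rotation through $2\pi/m$ for an integer $m\ge2$, so $B(\beta_i,\beta_j)=\pm2\cos(\pi/m)$. If all these values were nonpositive, then (D), applied to the positive system $\Psi$, would give $\{\beta_i\}=\{w\alpha_s\}$, and $w$ would be a $c$-arc element. So each sequence has a pair $i<j$ with $B(\beta_i,\beta_j)>0$. Among all minimal sequences and all such pairs, choose one with $j-i$ smallest.

Suppose that $j=i+1$. Let $\delta,\delta'$ be the simple roots, relative to $\Psi$, of the dihedral group $\langle t_i,t_j\rangle$ of order $2m$. In a suitable order they satisfy $t_\delta t_{\delta'}=t_it_j$. Every other positive root of this group is $a\delta+b\delta'$ with $a,b\ge1$. Also $\{\beta_i,\beta_j\}\neq\{\delta,\delta'\}$, since $B(\delta,\delta')\le0$. Replacing $\beta_i,\beta_j$ by $\delta,\delta'$ therefore lowers the total height, a contradiction. Hence $j\ge i+2$.

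By the choice of $j-i$, we have $B(\beta_k,\beta_l)\le0$ for all other pairs $i\le k<l\le j$. Moreover:
\begin{itemize}
\item[(a)] $B(\beta_{j-1},\beta_j)<0$, as otherwise these two roots could be swapped, decreasing $j-i$;
\item[(b)] for each $k$ with $i<k<j$ there is an $l$ with $i\le l<k$ and $B(\beta_l,\beta_k)<0$, as otherwise $\beta_k$ could be moved to the left of $\beta_i$, again decreasing $j-i$.
\end{itemize}
Let $\gamma=t_{i+1}\cdots t_{j-2}\beta_{j-1}=\sum_{i<k<j}b_k\beta_k$. Its coefficients satisfy $b_{j-1}=1$ and, for $i<k<j-1$,
$$b_k=-\sum_{k<l<j}B(\beta_k,\beta_l)\,b_l.$$
They are nonnegative, so $\gamma\in\Psi$, and (a) gives $B(\gamma,\beta_j)<0$. Let $k$ be the least index with $b_k>0$. By the recurrence, the index $l$ supplied by (b) must be $i$. Hence $B(\beta_i,\gamma)<0$. Lemma~\ref{lem:omega} now gives
$$\omega_c(\beta_i,\gamma)=-B(\beta_i,\gamma)>0,\quad\omega_c(\gamma,\beta_j)=-B(\gamma,\beta_j)>0,\quad\omega_c(\beta_j,\beta_i)=B(\beta_i,\beta_j)>0.$$
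Finally, $t_{i+1}\cdots t_{j-1}=t_\gamma t_{i+1}\cdots t_{j-2}$, so $t_it_\gamma t_j\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For infinite $W$, combine Lemmas~\ref{lem:forward} and~\ref{lem:infinite}. For finite $W$, Lemmas~\ref{lem:forward} and~\ref{lem:finite} show that $w$ is a $c$-arc element exactly when $w\Phi^+$ contains no triangle. Taking $w=1$, we see that no triangle consists of positive roots, so the two stated conditions agree.
\end{proof}

For finite $W$ the criterion reduces to a short list of patterns. Given $u\le c$, let $\Phi_u=\Phi\cap(1-u)V$. A positive system of $\Phi_u$ is \emph{compatible} with $u$ if $u$ is the product of its simple reflections in some order. Such a system exists by (B). We call $w\Phi^+\cap\Phi_u$ the \emph{pattern of $w$ in $\Phi_u$}.

\begin{theorem}\label{thm:rank3}
Let $W$ be finite. Then $w\in\A(W,c)$ if and only if the pattern of $w$ in $\Phi_u$ is compatible with $u$ for every $u\le c$ such that $\Phi_u$ has type $A_3$, $B_3$ or $H_3$. In these three types, the numbers of incompatible patterns are $8$, $24$ and $80$, respectively.
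\end{theorem}

\begin{proof}
Write such a $u$ as a prefix $t_{\beta_1}t_{\beta_2}t_{\beta_3}$ of a factorization of $c$ into $d$ reflections. Take a compatible positive system of $\Phi_u$, and apply Lemma~\ref{lem:omega} to both $u$ and $c$. It shows that $\omega_u$ is the restriction of $\omega_c$ to the span of $\Phi_u$. By Theorem~\ref{thm:main} for $\Phi_u$, a pattern is therefore compatible with $u$ exactly when it contains no $c$-triangle.

If $w\in\A(W,c)$, all its patterns are thus compatible. Otherwise, Lemma~\ref{lem:finite} gives a triangle in the pattern of $w$ in $\Phi_u$, where $u=t_\beta t_\gamma t_{\beta'}$. This $\Phi_u$ is spanned by three independent, pairwise nonorthogonal roots, so it is irreducible of rank three. By Theorem~\ref{thm:canonical} below, the numbers of incompatible patterns are $24-16$, $48-24$ and $120-40$.
\end{proof}

In $\S_n$, with $c$ as in Example~\ref{ex:AB}, the relevant subsystems $\Phi_u$ correspond to the sets of four values, and we recover the eight patterns of~\cite{ER1}. In $B_n$, the subsystems of type $B_3$ give the $24$ patterns of~\cite[Theorem~5.4]{ER}; in that group the subsystems of type $A_3$ are redundant.

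\subsection{Canonical expressions and signed enumeration}\label{sec:canonical}

In this subsection $\Gamma$ is a tree. This covers all finite types, and all affine types other than $\widetilde A_n$ with $n\ge2$. Choose a vertex $s_*$ as the root of the tree. For $s\in S$, let $c_s$ be the subword of $c$ formed by $s$ and its descendants. For $s\ne s_*$, put $g_s=c_s^{-1}$ if the parent of $s$ precedes $s$ in $c$, and $g_s=c_s$ otherwise. Order $S\setminus\{s_*\}$ so that every vertex comes before its descendants. Let $h$ be the order of $c$.

\begin{theorem}\label{thm:canonical}
The $c$-arc elements are precisely the products
$$w=c^k\prod_{s\ne s_*}g_s^{\varepsilon_s},\qquad\varepsilon_s\in\{0,1\},$$
where $0\le k<h$ if $W$ is finite and $k\in\bbz$ otherwise. This expression is unique. In particular, $|\A(W,c)|=h\,2^{d-1}$ for finite $W$.
\end{theorem}

\begin{proof}
Let $s$ have parent $p$. Let $c'$ be a Coxeter element that agrees with $c$ on the edge $\{p,s\}$ and on all edges below $s$. Since $\{p,s\}$ is the only edge leaving the subtree of $s$, we have $c'=yc_s$ if $p\to s$ and $c'=c_sy$ if $s\to p$, where $y$ is a product of the remaining generators. In both cases $g_s^{-1}c'g_s$ is $c'$ with the single edge $\{p,s\}$ reversed.

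It follows that the $2^{d-1}$ products $\prod g_s^{\varepsilon_s}$ conjugate $c$ to the $2^{d-1}$ Coxeter elements, once each. Two elements conjugate $c$ to the same element exactly when they differ by a left factor centralizing $c$. The centralizer of $c$ is $\langle c\rangle$; this is classical for finite $W$, and is proved in general in~\cite{HW}.
\end{proof}

For finite $W$, let $h_s$ be the order of $c_s$, which is the Coxeter number of the subtree of $s$. Put $e_s=h_s-1$ if the parent of $s$ precedes $s$, and $e_s=1$ otherwise, so that $g_s=c_s^{e_s}$. Following the original definition of Adin and Roichman~\cite{AR}, we define the \emph{flag-major index} of an arc element, relative to $s_*$, as the sum of the exponents:
$$\fmaj(w)=k+\sum_{s\ne s_*}\varepsilon_se_s.$$
As usual, $[m]_q=1+q+\dots+q^{m-1}$.

\begin{theorem}\label{thm:product}
For every finite irreducible Coxeter group $W$ and every one-dimensional character $\chi$ of $W$,
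$$\sum_{w\in\A(W,c)}\chi(w)\,q^{\fmaj(w)}=[h]_{\chi(c)q}\prod_{s\ne s_*}\bigl(1+(\chi(c_s)q)^{e_s}\bigr).$$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:canonical}, the term of $w$ is $(\chi(c)q)^k\prod_s(\chi(c_s)q)^{\varepsilon_se_s}$, and $k$ and the $\varepsilon_s$ vary independently.
\end{proof}

For the Coxeter elements of Example~\ref{ex:AB} and $s_*=\sigma_{n-1}$, Theorem~\ref{thm:canonical} gives exactly the expressions that characterize arc and $B$-arc permutations in~\cite[Propositions~5.5 and~5.6]{ER}. This justifies that example. By~\cite{AR}, our statistic is then the usual major or flag-major index, so Theorem~\ref{thm:product} contains~\cite[Theorems~2.5 and~5.7]{ER}.

\begin{example}
Take $s_*$ at the end of a longest arm, and orient all edges away from it. The unsigned enumerators in types $D_n$ and $E_8$ are
$$[2n-2]_q\,(1+q)^2\prod_{i=3}^{n-1}(1+q^{2i-3})$$
and
$$[30]_q\,(1+q)^2(1+q^2)(1+q^4)(1+q^7)(1+q^{11})(1+q^{17}).$$
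\end{example}

\subsection{The length enumerator}\label{sec:length}

Now let $W$ be infinite, with arbitrary connected $\Gamma$. Let $H$ be the set of \emph{height functions}, that is, maps $\eta\colon S\to\bbz$ with $\eta(s)-\eta(t)\in\{0,1\}$ for every edge $s\to t$ of $c$. Put $|\eta|=\sum_s|\eta(s)|$ and
$$w_\eta=c^{m}\,c_{[m+1]}\,c_{[m+2]}\cdots,$$
where $m\le\min\eta$ is arbitrary and $c_{[k]}$ is the subword of $c$ formed by the letters $s$ with $\eta(s)\ge k$.

\begin{theorem}\label{thm:length}
The map $\eta\mapsto w_\eta$ is a bijection from $H$ to $\A(W,c)$, and $\ell(w_\eta)=|\eta|$. Hence
$$\sum_{w\in\A(W,c)}q^{\ell(w)}=\sum_{\eta\in H}q^{|\eta|}.$$
\end{theorem}

\begin{proof}
Let $c^\eta$ be the orientation obtained from $c$ by reversing the edges on which $\eta$ is not constant, and let $\mathbf 1_s$ be the indicator function of $s$. Then $\eta+\mathbf 1_s\in H$ exactly when $s$ is a source of $c^\eta$, and $\eta-\mathbf 1_s\in H$ exactly when $s$ is a sink. In the first case, no neighbor of $s$ follows the new letter $s$ in the word for $w_{\eta+\mathbf 1_s}$, so $w_{\eta+\mathbf 1_s}=w_\eta s$. Thus flip sequences correspond to walks in $H$ from $0$ with steps $\pm\mathbf 1_s$. A walk ending at $\eta$ has product $w_\eta$, and $w_\eta^{-1}cw_\eta=c^\eta$.

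If $\max\eta>0$, we may lower by one the last letter of $c$ at which the maximum is attained, staying in $H$. If $\min\eta<0$, we may raise the first letter at which the minimum is attained. So every $\eta$ is reached by a walk of $|\eta|$ steps, and clearly by no shorter one. In particular, $w_\eta\in\A(W,c)$ and $\ell(w_\eta)\le|\eta|$.

Conversely, Lemmas~\ref{lem:forward} and~\ref{lem:infinite} show that each $w\in\A(W,c)$ equals $w_\eta$ for some $\eta$ with $|\eta|\le\ell(w)$. Finally, if $w_\eta=w_{\eta'}$ then $c^\eta=c^{\eta'}$, so $\eta'-\eta$ is a constant $k$. Then $c^k=1$, and $k=0$ by (S).
\end{proof}

For infinite groups, this argument also recovers two known theorems: conjugate Coxeter elements are related by flips~\cite{EE}, and the centralizer of $c$ is $\langle c\rangle$~\cite{HW}.

\section{Colored arc permutations}\label{sec:colored}

\subsection{Definition and basic properties}

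From now on, $r,n\ge2$. An element $\pi=[\pi(1),\dots,\pi(n)]$ of $G(r,n)=\bbz_r\wr\S_n$ is a permutation $|\pi|\in\S_n$ whose entries carry colors in $\{0,\dots,r-1\}$. We write $x^a$ for the value $x$ with color $a$, and order these letters by
$$1^{r-1}<\dots<n^{r-1}<\dots<1^1<\dots<n^1<1^0<\dots<n^0.$$
This order defines the descent set $\D(\pi)$ and its sum $\maj(\pi)$. Let $\col(\pi)$ be the sum of the colors, and let $\fmaj(\pi)=r\maj(\pi)+\col(\pi)$. For $p\mid r$, the subgroup $G(r,p,n)$ is defined by $p\mid\col(\pi)$. We identify $G(2,n)$ with $B_n$.

Place the $rn$ letters around a circle in the above order, so that $n^0$ is followed by $1^{r-1}$.

\begin{definition}
An element of $G(r,n)$ is a \emph{colored arc permutation} if each of its suffixes is an interval of this circle. Their set is denoted by $\A(r,n)$, and $\A(r,p,n)=\A(r,n)\cap G(r,p,n)$.
\end{definition}

For $r=2$ these are the $B$-arc permutations. Given a word $u\in\{+,-\}^m$, define $\lambda(u)\in G(r,m)$ as follows. If $u_i=+$, its $i$th entry has color $0$ and the largest value among the first $i$ entries. If $u_i=-$, it has color $r-1$ and the smallest value among them. Thus $i$ is a descent of $\lambda(u)$ exactly when $u_{i+1}=-$, and
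$$\fmaj(\lambda(u))=\wt(u):=\sum_{u_i=-}(ri-1),\qquad\sgn|\lambda(u)|=\sg(u):=\prod_{u_i=-}(-1)^{i-1}.$$
Let $c=[n^1,1^0,\dots,(n-1)^0]$. Left multiplication by $c$ moves each letter one step back on the circle.

\begin{proposition}\label{prop:code}
Each element of $\A(r,n)$ is uniquely of the form $\pi_{k,u}=c^k[\lambda(u),n^0]$, with $0\le k<rn$ and $u\in\{+,-\}^{n-1}$, and all these elements lie in $\A(r,n)$. Moreover,
$$\fmaj(\pi_{k,u})=k+\wt(u),\qquad\sgn|\pi_{k,u}|=(-1)^{k(n-1)}\sg(u).$$
\end{proposition}

\begin{proof}
The set $\A(r,n)$ is invariant under rotation, and a unique rotation makes the last entry $n^0$. Reading such an element from the right, each entry is either the largest unused value with color $0$ or the smallest unused value with color $r-1$. This proves the first claim.

As in~\cite{AR}, we have $\fmaj(c\pi)=\fmaj(\pi)+1$ unless $\pi(n)=1^{r-1}$. Indeed, if $1^{r-1}$ does not occur in $\pi$, then the descents are unchanged and $\col$ increases by $1$. If it occurs before position $n$, then $\maj$ increases by $1$ and $\col$ decreases by $r-1$. This gives the formula for $\fmaj$. The sign follows because $|c|$ is an $n$-cycle.
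\end{proof}

\begin{remark}
This definition agrees with Definition~\ref{def:arc} for the generators $\sigma_0=[1^1,2^0,\dots,n^0]$ and $\sigma_1,\dots,\sigma_{n-1}$. With $c_i=\sigma_i\cdots\sigma_0$, we have $c=c_{n-1}$ and $[\lambda(u),n^0]=c_{n-2}^{-\varepsilon_{n-1}}\cdots c_0^{-\varepsilon_1}$, where $\varepsilon_i=1$ if $u_i=-$ and $\varepsilon_i=0$ otherwise. The proof of Theorem~\ref{thm:canonical} then applies, since $c$ permutes the $rn$ letters in one cycle and so has centralizer $\langle c\rangle$.
\end{remark}

\subsection{Characterization by pattern avoidance}

The pattern of a subsequence is obtained by standardizing its values and keeping its colors.

\begin{theorem}\label{thm:coloredpattern}
For $n\ge3$, an element of $G(r,n)$ is a colored arc permutation if and only if it avoids the $6r^3-12r$ patterns in $G(r,3)\setminus\A(r,3)$.
\end{theorem}

\begin{proof}
Passing to a pattern deletes from the circle all letters with certain values, and intervals remain intervals. So patterns of colored arc permutations are colored arc permutations. For the converse, it therefore suffices to find, in any $\pi\notin\A(r,n)$, a non-arc pattern of length two or three.

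Let $j$ be the largest index whose suffix is not an interval. Put $J=\{\pi(j+1),\dots,\pi(n)\}$, $x=\pi(j)$ and $y=\pi(n)$. Each of the two open arcs between $x$ and $y$ contains a neighbor of $J$. The two distances from $x$ to $y$ add up to $rn$, and neither equals $n$. If both exceed $n$, then both arcs contain a letter with the value of $x$, so the pattern of $xy$ is not an arc.

Otherwise one distance is less than $n$. Let $z$ be the neighbor of $J$ on that arc. Its value differs from those of $x$ and of the letters of $J$, so it is the value of some $\pi(i)$ with $i<j$. The other distance exceeds $n$, so the other arc also contains a letter with this value. Thus the last two entries in the pattern of $\pi(i)\,x\,y$ are not adjacent on the circle.
\end{proof}

\subsection{Enumeration}

The one-dimensional characters of $G(r,n)$ are $\chi(\pi)=\xi^{\inv|\pi|}\zeta^{\col(\pi)}$, where $\xi=\pm1$ and $\zeta^r=1$. The first formula below was anticipated in~\cite[Section~6]{ER}.

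\begin{theorem}\label{thm:Grpn}
Put $z=\zeta q$, $\theta=\xi^{n-1}z$ and $Q=\xi q^r$. Then
\begin{align*}
\sum_{\pi\in\A(r,n)}\chi(\pi)q^{\fmaj(\pi)}&=[rn]_\theta\prod_{i=1}^{n-1}\bigl(1+\xi^{i-1}z^{ri-1}\bigr),\\
\sum_{\pi\in\A(r,p,n)}\chi(\pi)q^{\fmaj(\pi)}&=[rn/p]_{\theta^p}\sum_{m=0}^{n-1}\theta^{\,m\bmod p}\,z^{(r-1)m}\,Q^{\binom m2}\genfrac[]{0pt}{}{n-1}{m}_Q .
\end{align*}
In particular, $|\A(r,p,n)|=rn2^{n-1}/p$.
\end{theorem}

\begin{proof}
Since $\fmaj\equiv\col\pmod r$, the term of $\pi_{k,u}$ is $\theta^k\prod_{u_i=-}z^{r-1}Q^{i-1}$. Summing gives the first formula. If $u$ has $m$ minus signs, then $\pi_{k,u}\in G(r,p,n)$ exactly when $k\equiv m\pmod p$. The second formula now follows from the $q$-binomial theorem.
\end{proof}

Bagno and Biagioli~\cite{BB} parametrize $G(r,p,n)$ instead by the colored permutations whose last color is less than $r/p$. The arc permutations in that set are the $\pi_{k,u}$ with $k<rn/p$, so their enumerator is the product $[rn/p]_q\prod_{i=1}^{n-1}(1+q^{ri-1})$.

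\begin{proposition}
Writing $\x^D=\prod_{i\in D}x_i$, we have
$$\sum_{\pi\in\A(r,n)}\x^{\D(\pi)}=\prod_{i=1}^{n-1}(1+x_i)\left((r-1)n+2+2\sum_{i=1}^{n-2}\frac{x_i+x_{i+1}}{(1+x_i)(1+x_{i+1})}\right).$$
\end{proposition}

\begin{proof}
The case $r=2$ is~\cite[Theorem~5.10]{ER}. The entries of $\pi$ form an interval of $n$ letters. The $n-1$ intervals containing both $n^0$ and $1^{r-1}$ make a contribution independent of $r$. Each of the other $(r-1)n+1$ intervals contributes $\prod_i(1+x_i)$, because each entry is then the largest or the smallest of the remaining ones.
\end{proof}

\section{Colored signed arc permutations}\label{sec:signed}

\subsection{Definition and basic properties}

We restate the definition from~\cite{ER}. An element $\pi\in B_n$ is a \emph{signed arc permutation} if, for each $i\ge2$, the value $|\pi(i)|$ extends the interval of $\bbz_n$ formed by the earlier values, upward if $\pi(i)>0$ and downward if $\pi(i)<0$. Thus $\pi$ is determined by $|\pi(1)|$ and its word of signs.

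A \emph{crossing} is an entry $1$ or $-n$ in a position $i\ge2$, that is, a step across the edge of $\bbz_n$ from $n$ to $1$. The $n-1$ steps use distinct edges, and changing $|\pi(1)|$ rotates them. Hence, for each word of signs, exactly one signed arc permutation has no crossing, and exactly one has its crossing in any given position $i\ge2$.

Call a color $a$ \emph{negative} if $a$ is odd or $a=r-1$, and \emph{positive} otherwise. Call it \emph{intermediate} if $0<a<r-1$. For $\pi\in G(r,n)$, let $\bar\pi\in B_n$ be obtained by replacing each color with its sign.

\begin{definition}
An element $\pi\in G(r,n)$ is a \emph{colored signed arc permutation} if $\bar\pi$ is a signed arc permutation, at most one entry of $\pi$ has an intermediate color, and such an entry becomes $1$ or $-n$ in $\bar\pi$. Their set is denoted by $\As(r,n)$, and $\As(r,p,n)=\As(r,n)\cap G(r,p,n)$.
\end{definition}

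For $r=2$ these are the signed arc permutations. The conditions on intermediate colors can be checked on pairs of entries. By~\cite[Theorem~4.4]{ER}, the set $\As(r,n)$ is therefore characterized by forbidden patterns of length at most three.

The \emph{pivot} of $\pi\in\As(r,n)$ is its entry of intermediate color if there is one, otherwise its crossing if there is one, and otherwise its first entry. Let $j+1$ be the position of the pivot and $a$ its color. Let $v\in\{+,-\}^{n-1}$ list the signs of the other entries. By the discussion above, $\pi\mapsto(j,a,v)$ is a bijection
$$\As(r,n)\longrightarrow\{0,\dots,n-1\}\times\{0,\dots,r-1\}\times\{+,-\}^{n-1}.$$
If $j=0$ and $a\in\{0,r-1\}$, we call $\pi$ \emph{plain}. The plain elements are the $\lambda(u)$ with $u\in\{+,-\}^n$.

\begin{lemma}\label{lem:stats}
Let $\pi$ correspond to $(j,a,v)$, and let $\nu=\#\{i>j:v_i=-\}$.
\begin{enumerate}
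\item A position $i\ne j$ is a descent if and only if entry $i+1$ is negative. A position $j\ge1$ is a descent if and only if $v_j=+$.
\item $\fmaj(\pi)=\wt(v)+r\nu+a+rj$ if $j\ge1$ and $v_j=+$, and $\fmaj(\pi)=\wt(v)+r\nu+a$ otherwise.
\item If $r$ and $n$ are even and $\pi$ is not plain, then $\sgn|\pi|=(-1)^{j+a}\sg(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A letter of intermediate color lies between the letters of color $r-1$ and those of color $0$, so part~1 holds for consecutive entries involving such a letter. It is also clear for colors $0$ and $r-1$ in either order.

Two consecutive entries of the same color have consecutive values in $\bbz_n$. These increase for color $0$ and decrease for color $r-1$, unless the second entry is a crossing, when the comparison is reversed. It remains to check that such a crossing is the pivot. The only other possibility is that the pivot is an intermediate first entry. But then $\bar\pi(1)\in\{1,-n\}$, and a crossing is the first entry of the opposite sign, so it differs in sign from its predecessor. This proves part~1.

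By part~1, a negative non-pivot entry in position $i$ contributes $r(i-1)+r-1=ri-1$ to $\fmaj$. Adding the color of the pivot and the possible descent at $j$ gives part~2.

For part~3, the pivot becomes $1$ in $\bar\pi$ if $a$ is even, and $-n$ if $a$ is odd. The first $j$ values form the set $\{n-j+1,\dots,n\}$ in the first case and $\{1,\dots,j\}$ in the second. They have $\sum_{i\le j,\,v_i=-}(i-1)$ inversions among themselves. After the pivot, a positive entry takes the smallest remaining value and a negative entry takes the largest, which gives $\sum_{i>j,\,v_i=-}(n-1-i)$ inversions. The number of other inversions is $j(n-j)$ in the first case and $n-j-1$ in the second. Reducing modulo $2$ gives the claim.
\end{proof}

\subsection{A bijection between the two families}

Keep the notation of Lemma~\ref{lem:stats}. Define $\Theta(\pi)=\pi_{k,u}\in\A(r,n)$ by the following rules.
\begin{itemize}
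\item[(i)] If $\pi$ is plain, let $u$ list its first $n-1$ signs. Put $k=0$ if its last sign is $+$, and $k=rn-1$ otherwise.
\item[(ii)] If $j=0$ and $a$ is intermediate, put $u=v$ and $k=r\nu+a$.
\item[(iii)] If $j\ge1$, obtain $u$ from $v$ by changing the sign $v_j$. Put $k=r\nu+a+1$ if $u_j=-$, and $k=r(\nu+j)+a-1$ if $u_j=+$.
\end{itemize}

\begin{theorem}\label{thm:bijection}
The map $\Theta\colon\As(r,n)\to\A(r,n)$ is a bijection that preserves $\fmaj$, and it maps $\As(r,p,n)$ onto $\A(r,p,n)$ for every $p\mid r$. If $r$ and $n$ are even, it also preserves the value of every one-dimensional character of $G(r,n)$.
\end{theorem}

\begin{proof}
Fix $u$, with $m$ minus signs, and list the values of $k$ that occur with it. Rule (i) gives $0$ and $rn-1$. In rule (iii) with $u_j=-$, the number $\nu$ runs through $0,\dots,m-1$, giving $1\le k\le rm$. Rule (ii) gives $rm+1\le k\le rm+r-2$. In rule (iii) with $u_j=+$, the number $\nu+j=m+\#\{i\le j:u_i=+\}$ runs through $m+1,\dots,n-1$, giving $rm+r-1\le k\le rn-2$. Each $k\in\{0,\dots,rn-1\}$ occurs exactly once, so $\Theta$ is a bijection.

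In every case $\fmaj(\pi)=k+\wt(u)$. For (i) this is the formula for $\fmaj\circ\lambda$. For (ii) and (iii) it follows from Lemma~\ref{lem:stats}, because changing $v_j$ changes $\wt$ by $\pm(rj-1)$. By Proposition~\ref{prop:code}, $\Theta$ preserves $\fmaj$. It therefore preserves $\col$ modulo $r$, and membership in $G(r,p,n)$.

Let $r$ and $n$ be even. It remains to show that $\sgn|\pi|=(-1)^k\sg(u)$. In (i), a final minus sign contributes $(-1)^{n-1}=(-1)^{rn-1}$. In (ii), Lemma~\ref{lem:stats} gives $(-1)^a\sg(u)$, and $k\equiv a\pmod2$. In (iii), we have $\sg(v)=(-1)^{j-1}\sg(u)$, so the lemma gives $(-1)^{a+1}\sg(u)$, and $k\equiv a+1\pmod 2$.
\end{proof}

\begin{example}
For $r=2$ and $\pi=[-3,-2,4,1]$, we have $j=3$, $a=0$ and $v=(-,-,+)$. Then $u=(-,-,-)$ and $k=1$, so $\Theta(\pi)=[-2,-1,4,3]$. Both elements have $\fmaj=10$ and sign $+1$.
\end{example}

\begin{corollary}
The formulas of Theorem~\ref{thm:Grpn} hold for $\As(r,n)$ and $\As(r,p,n)$ whenever $\xi=1$, and for all $\chi$ when $r$ and $n$ are even.
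\end{corollary}

The case $r=2$ of Theorem~\ref{thm:bijection} proves both parts of~\cite[Corollary~6.1]{ER} bijectively. The count of the values of $k$ is a variant of the insertion method of Haglund, Loehr and Remmel~\cite{HLR}. Changing the sign $v_j$ is what makes the map preserve the sign character.

\subsection{The quasisymmetric enumerator}

Take an alphabet $\x^{(a)}=(x^{(a)}_1,x^{(a)}_2,\dots)$ for each color. For a word $\pi$ of distinct letters with colors $a_1,\dots,a_n$, Poirier's quasisymmetric function~\cite{Po} is
$$F_\pi=\sum x^{(a_1)}_{i_1}\cdots x^{(a_n)}_{i_n},$$
where the sum is over $i_1\le\dots\le i_n$ with $i_l<i_{l+1}$ for $l\in\D(\pi)$. By the theory of $P$-partitions~\cite[Section~3.15]{St}, for two words with no common letter, $F_\pi F_{\pi'}$ is the sum of $F$ over their shuffles. Below, $h_m$ and $e_m$ denote the complete and elementary symmetric functions.

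\begin{theorem}\label{thm:fine}
We have
$$\sum_{\pi\in\As(r,n)}F_\pi=\Bigl(\sum_{a=0}^{r-1}h_1(\x^{(a)})\Bigr)\sum_{m=0}^{n-1}e_m(\x^{(r-1)})\,h_{n-1-m}(\x^{(0)}).$$
In particular, this function is symmetric and Schur-positive.
\end{theorem}

\begin{proof}
The words $\lambda(v)$ of length $n-1$ with $m$ minus signs are the shuffles of a decreasing word of $m$ letters of color $r-1$ with an increasing word of color $0$. So $\sum_vF_{\lambda(v)}$ is the second factor.

Insert into $\lambda(v)$, in position $j+1$, a new letter of color $a$ that is greater than all its letters of color $r-1$ and smaller than all its letters of color $0$. By Lemma~\ref{lem:stats}, the result has the same colors and descents as the element with code $(j,a,v)$. Summing over $j$ gives $h_1(\x^{(a)})F_{\lambda(v)}$. Now sum over $a$ and $v$.
\end{proof}

The right-hand side is the Frobenius characteristic~\cite[Chapter~I, Appendix~B]{Mac} of the representation of $G(r,n)$ induced from the exterior algebra of the dual reflection representation of $G(r,n-1)$. Here the alphabet $\x^{(a)}$ corresponds to the $a$th power of the standard character of $\bbz_r$. Thus $\As(r,n)$ is a fine set for this representation, which answers~\cite[Problem~9.2]{AAER}.

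\section{Final remarks and open problems}

Our results have three limitations. First, outside types $A$ and $B$, the statistic of Theorem~\ref{thm:product} is defined only on arc elements, and only through their canonical expressions. We do not know a description of it in terms of descents.

Second, we have proved that $\Theta$ preserves the sign only for even $r$ and $n$. Some restriction is necessary: for $r=2$ and odd $n\ge3$, the signed enumerators of the two families differ by~\cite[Corollary~4.7 and Theorem~5.7]{ER}.

Third, Theorem~\ref{thm:main} holds in all Coxeter groups, but the proof of its refinement, Theorem~\ref{thm:rank3}, uses finiteness.

\begin{problem}
Does Theorem~\ref{thm:rank3} extend to infinite Coxeter groups, with patterns taken in the rank three reflection subgroups associated with the elements $u\le c$?
\end{problem}

\end{document}
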